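\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{fullpage}
\usepackage[allcolors=blue,colorlinks]{hyperref}

\newcommand{\XX}{\mathbb{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\lperpe}[1]{{}^{\perp_1}#1}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\Cogen}{Cogen}
\DeclareMathOperator{\PE}{PE}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\vect}{vect}

\newtheorem*{theorem*}{Theorem}
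\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sheaves of slope infinity]{Pure-injective and cotilting sheaves
of slope infinity:\\ an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\XX$ be a weighted noncommutative regular projective curve over a
field. Kussin and Laking classified the pure-injective sheaves and the
cotilting sheaves of slope $\infty$ in $\Qcoh\XX$. We give short proofs
of both classifications, for arbitrary $\XX$ and including the
description of the minimal cotilting sheaves. The proofs take place
inside $\Qcoh\XX$ and rest on two splitting lemmas. They use neither
derived categories, nor modules over complete orders, nor tilting
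sheaves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cotilting objects in a Grothendieck category are pure-injective
\cite{CS}. One may therefore hope to classify them by listing the
indecomposable pure-injective objects and deciding which of these have
no extensions with each other. Buan and Krause did this for modules
over a tame hereditary algebra \cite{BK}. For quasicoherent sheaves
over a weighted noncommutative regular projective curve $\XX$, Kussin
and Laking \cite{KL} solved both problems for the sheaves $M$ of slope
$\infty$, meaning that $\Hom(M,\vect\XX)=0$. We give new proofs of their
two theorems \cite[Thms.~5.11 and 6.11]{KL}. There is no restriction on
the base field or on the Euler characteristic of $\XX$.

\begin{theorem*}[\ref{thm:pure-injective}]
The indecomposable pure-injective sheaves of slope $\infty$ are the
indecomposable sheaves of finite length, the Pr\"ufer sheaves, the adic
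sheaves and the sheaf $\Kk$ of rational functions. All pure-injective
sheaves of slope $\infty$ are discrete.
\end{theorem*}

The proof in \cite{KL} uses purity in the derived category to show that
a reduced pure-injective sheaf of slope $\infty$ is a summand of a
product of finite length sheaves. It then passes to a single point and
to modules over a complete hereditary order. We split off a summand
directly. A simple subsheaf yields a summand which is of finite length
or Pr\"ufer (Lemma~\ref{lem:height}). In the absence of simple
subsheaves, a simple quotient yields an adic summand
(Lemma~\ref{lem:adic-summand}). A sheaf with neither is a direct sum of
copies of $\Kk$.

\begin{theorem*}[\ref{thm:cotilting}]
Equivalence classes of cotilting sheaves of slope $\infty$ are in
bijection with pairs $(B,V)$ consisting of a branch sheaf $B$ and a
subset $V\subseteq\XX$.
\end{theorem*}

The full statement also gives the torsion part and the torsionfree part
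of the minimal representative. The proof in \cite{KL} relies on the
correspondence between cotilting classes and torsion pairs in $\coh\XX$,
on the analysis of resolving classes and large tilting sheaves in
\cite[Sec.~4]{AK}, and on hearts of t-structures. We replace these by a
second application of Lemma~\ref{lem:height}, which shows that the
product of a maximal rigid set of sheaves from the first theorem is
cotilting. The maximal rigid sets are given by triangulations of
polygons, and minimality follows because every arc can be flipped.

We quote three kinds of results: the decomposition of pure-injective
objects (Theorem~\ref{thm:decomposition}), the pure-injectivity of
cotilting objects (Theorem~\ref{thm:CS}), and the basic properties
(Q1)--(Q4) of $\Qcoh\XX$. All of them are also prerequisites of
\cite{KL}. The applications to other slopes over tame curves, which are
found in \cite[Secs.~7--9]{KL}, are not treated here.

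Several of the ideas have a history in module theory.
Lemma~\ref{lem:height} adapts the classical height argument for abelian
groups \cite{Ka}; see \cite{Ri} for tame hereditary algebras.
Lemma~\ref{lem:adic-summand} is modelled on Enochs' work on torsionfree
covers and flat cotorsion modules \cite{En1,En2}. A recent
self-contained classification of the pure-injective modules over tame
hereditary algebras, which correspond to the domestic curves, is given
in \cite{AHK}. The use of maximal rigid objects follows \cite{BK}; for
general results of this kind see \cite{ALS,Sc}. The arc model and the
description of maximal rigid objects in a tube are known from
\cite{BK,BBM}, and flips of infinite arcs from \cite{BD}; compare also
\cite{BL}. We prove what we need of this material.

The paper is organised as follows. Sections~\ref{sec:purity}
and~\ref{sec:curves} contain the background on purity and on curves.
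The first theorem is proved in Section~\ref{sec:pure-injective} and the
second in Section~\ref{sec:cotilting}.

\subsection*{Notation}
For a class $\Xx$ of objects in a Grothendieck category we put
\[
\Xx^{\perp_0}=\{Y\mid\Hom(\Xx,Y)=0\},\quad
\Xx^{\perp_1}=\{Y\mid\Ext^1(\Xx,Y)=0\},\quad
\lperpe{\Xx}=\{Y\mid\Ext^1(Y,\Xx)=0\}.
\]
The direct summands of products of objects of $\Xx$ form the class
$\Prod(\Xx)$, and the subobjects of such products form $\Cogen(\Xx)$.
We write $\ind M$ for the set of isomorphism classes of indecomposable
direct summands of $M$.

\section{Pure-injectivity and cotilting objects}\label{sec:purity}

In this section $\Aa$ is a locally noetherian Grothendieck category.

\subsection*{Pure-injective objects}
A short exact sequence is \emph{pure} if $\Hom(F,-)$ preserves its
exactness for each noetherian $F$. An object $M$ is
\emph{pure-injective} if morphisms to $M$ extend along pure
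monomorphisms. Injective objects have this property, and it passes to
products and to direct summands.

\begin{lemma}\label{lem:local}
An exact sequence $0\to M\to N\to Y\to0$ with $M$ pure-injective splits
as soon as its restriction to each noetherian subobject of $Y$ splits.
\end{lemma}

\begin{proof}
A morphism from a noetherian object to $Y$ has noetherian image, so it
lifts to $N$. Hence the sequence is pure, and the identity of $M$
extends to $N$.
\end{proof}

The pure-injective objects of $\Aa$ can be identified with the injective
objects of another Grothendieck category \cite[Sec.~3]{CB}. In
particular, each object $X$ has a pure-injective envelope $\PE(X)$. It
is a direct summand of every pure-injective object which contains $X$ as
a pure subobject, and $\PE$ commutes with finite direct sums. The
decomposition theorem for injective objects takes the following form.

\begin{theorem}[{see \cite[Thm.~E.1.9]{Pr}}]\label{thm:decomposition}
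Each pure-injective object $M$ is isomorphic to
$\PE(\bigoplus_iE_i)\oplus M'$, where the $E_i$ are indecomposable
pure-injective and $M'$ has no indecomposable direct summand. The
isomorphism classes of the $E_i$ are the members of $\ind M$, and their
multiplicities are determined by $M$.
\end{theorem}

One calls $M$ \emph{discrete} if $M'=0$. The morphism
$\bigoplus E_i\to\prod E_i$ is a direct limit of split monomorphisms and
hence a pure monomorphism. So a discrete $M$ is a direct summand of
$\prod E_i$, and
\begin{equation}\label{eq:prod}
\Prod(M)=\Prod(\ind M).
\end{equation}

\subsection*{Cotilting objects}
An object $C$ is \emph{cotilting} if $\Cogen(C)=\lperpe{C}$ and this
class, the \emph{cotilting class}, contains a generator. Cotilting
objects with the same cotilting class are \emph{equivalent}. A cotilting
object is \emph{minimal} if it is a direct summand of each equivalent
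one, and \emph{large} if no equivalent one is noetherian.

\begin{theorem}[{\cite[Thm.~3.9]{CS}}]\label{thm:CS}
Every cotilting object in a Grothendieck category is pure-injective.
\end{theorem}

A monomorphism $\prod M_i\to N$ splits if each projection
$\prod M_i\to M_j$ extends to $N$. Therefore
\begin{equation}\label{eq:perp}
\lperpe{\Prod(\Xx)}=\lperpe{\Xx}
\end{equation}
for every class $\Xx$. In particular, if $C$ is cotilting and
$\Prod(C')=\Prod(C)$, then $C'$ is cotilting and equivalent to $C$.

\section{Weighted noncommutative regular projective curves}
\label{sec:curves}

Let $k$ be a field and $\D=\Hom_k(-,k)$. From now on $\XX$ is a weighted
noncommutative regular projective curve over $k$ in the sense of
\cite{Ku,AK}. Thus $\coh\XX$ is a small connected noetherian abelian
$k$-category which has finite-dimensional Hom and Ext spaces, Serre
duality with respect to an autoequivalence $\tau$, an object of infinite
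length, and infinitely many tubes of finite length objects. A
\emph{sheaf} is an object of $\Qcoh\XX$, the hereditary locally
noetherian Grothendieck category whose noetherian objects form
$\coh\XX$.

\subsection*{Basic properties}
A sheaf is \emph{torsionfree} if it has no simple subsheaf. The
torsionfree coherent sheaves are the \emph{vector bundles}, and they
form the class $\vect\XX$. The \emph{torsion part} $tM$ of a sheaf $M$
is the sum of its finite length subsheaves; the quotient $M/tM$ is
torsionfree. The following facts are standard, see \cite[Sec.~1]{LR} and
\cite[Secs.~2, 3]{AK}.

\begin{enumerate}
\item[(Q1)] An indecomposable coherent sheaf is a vector bundle or is
uniserial of finite length. The category of finite length sheaves is the
coproduct of the tubes $\Uu_x$, $x\in\XX$. The simple sheaves in $\Uu_x$
form one $\tau$-orbit $\tau^jS_x$, $0\le j<p(x)$. For each simple $S$
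and $n\geq1$ there is a unique indecomposable $S[n]$ of length $n$ with
socle $S$. Its composition factors, from the socle upwards, are
$S,\tau^{-1}S,\dots,\tau^{-(n-1)}S$.
\item[(Q2)] For $X$ coherent and $Y$ arbitrary there are natural
isomorphisms
\[
\Hom(Y,X)\cong\D\Ext^1(\tau^{-1}X,Y),\qquad
\Ext^1(Y,X)\cong\D\Hom(\tau^{-1}X,Y).
\]
\item[(Q3)] A sheaf $M$ is injective if and only if $\Ext^1(S,M)=0$ for
all simple $S$; by (Q2) this says that $M$ has no simple quotient.
Injective sheaves are direct sums of indecomposable ones. These are the
sheaf $\Kk$ of rational functions, which is torsionfree and not
coherent, and the \emph{Pr\"ufer sheaves} $S[\infty]=\bigcup_nS[n]$.
\item[(Q4)] A non-zero vector bundle has a simple quotient in every
tube.
\end{enumerate}

Let $S[-n]$ be the indecomposable sheaf of length $n$ with top $S$. The
inverse limit of the \emph{coray} of epimorphisms
$\dots\to S[-2]\to S[-1]=S$ is the \emph{adic sheaf} $S[-\infty]$. We
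denote its projections by $\pi_n\colon S[-\infty]\to S[-n]$.

For $V\subseteq\XX$, a sheaf $M$ is \emph{$V$-divisible} if
$\Ext^1(\Uu_x,M)=0$ for all $x\in V$. By (Q2), a sheaf $M$ has slope
$\infty$ if and only if $\Ext^1(\vect\XX,M)=0$. Also by (Q2),
\begin{equation}\label{eq:vanishing}
\Ext^1(F,X)=0=\Hom(Q,X)
\quad\text{for $F$ torsionfree, $Q$ injective, $X$ of finite length.}
\end{equation}

\subsection*{First consequences}

\begin{lemma}\label{lem:basic}
Let $S$ be a simple sheaf.
\begin{enumerate}
\item Every direct sum $X^{(I)}$ of copies of a coherent sheaf $X$ is
pure-injective.
\item Every morphism from a torsionfree sheaf to $S$ factors through
$\pi_1\colon S[-\infty]\to S$.
\item The $\pi_n$ are epimorphisms, and the vector bundles generate
$\Qcoh\XX$.
\item $\Kk\in\Prod(S[\infty])$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functor $\Ext^1(\tau^{-1}X,-)$ sends pure monomorphisms to
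injective maps, so $X$ is pure-injective by (Q2). The canonical morphism
$X\otimes_kk^I\to X^I$ is invertible, as one sees by applying
$\Hom(F,-)$ for coherent $F$. Hence $X^{(I)}=X\otimes_kk^{(I)}$ is a
direct summand of $X^I$.

(2) By \eqref{eq:vanishing} we can lift step by step along the coray.

(3) By (Q4) and a shift by a power of $\tau$, there is an epimorphism
$F\to S$ with $F$ a vector bundle. Lift it using (2). The composites
$F\to S[-\infty]\to S[-n]$ are epimorphisms since $S[-n]$ is uniserial.
Both claims follow.

(4) Let $F\subseteq\Kk$ be non-zero and coherent. By (Q4) it has a
simple quotient $T$ in the tube of $S$, and as in (3) it maps onto all
$T[-n]$. One of these has socle $S$. So there is a non-zero morphism
$F\to S[\infty]$, and it extends to $\Kk$. Hence the morphisms
$\Kk\to S[\infty]$ have zero common kernel. Thus $\Kk$ embeds in a power
of $S[\infty]$, and the embedding splits as $\Kk$ is injective.
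\end{proof}

\section{Pure-injective sheaves of slope infinity}
\label{sec:pure-injective}

\subsection*{Simple subsheaves}
The \emph{height} of a simple subsheaf $S\subseteq M$ is the supremum of
the integers $n\geq1$ such that the inclusion extends to a morphism
$S[n]\to M$. Any such extension is a monomorphism, since it is non-zero
on the socle.

\begin{lemma}\label{lem:height}
Let $S$ be a simple subsheaf of a sheaf $M$.
\begin{enumerate}
\item If $S$ has finite height $n$, then every extension
$f\colon S[n]\to M$ of the inclusion is a split monomorphism.
\item If $S$ has infinite height and $M$ is pure-injective, then
$S[\infty]$ is a direct summand of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $S[n]$ is pure-injective, Lemma~\ref{lem:local} reduces us to
showing that $f\colon S[n]\to M'$ splits for each coherent
$M'\subseteq M$ containing the image of $f$. Decompose $M'$ into
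indecomposables. By the choice of $n$, there is a component
$f_j\colon S[n]\to M_j$ whose restriction to $S$ does not extend to
$S[n+1]$. This restriction is non-zero, so $f_j$ is a monomorphism and
$M_j\cong S[m]$ with $m\geq n$. By injectivity, $f_j|_S$ does extend to
a morphism $S[n+1]\to S[\infty]$, whose image would lie in $S[m]$ if
$m>n$. Hence $m=n$ and $f_j$ is an isomorphism.

(2) Push out $0\to S\to S[\infty]\to S[\infty]/S\to0$ along $S\to M$. By
assumption the resulting sequence splits over each $S[n]/S$, so it
splits by Lemma~\ref{lem:local}. Thus the inclusion extends to
$S[\infty]\to M$. This is a monomorphism with injective source.
\end{proof}

\subsection*{Adic sheaves}
Fix a simple sheaf $S$ and put $A=S[-\infty]$.

\begin{lemma}\label{lem:compact}
Let $u\colon X\to Y$ and $f\colon X\to A$ be morphisms of sheaves. If
every $\pi_nf$ factors through $u$, then so does $f$.
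\end{lemma}

\begin{proof}
Put $H_n=\Ext^1(\tau^{-1}S[-n],-)$ and $H=\varinjlim H_n$. By (Q2) we
have $\Hom(-,S[-n])=\D H_n$, and hence $\Hom(-,A)=\D H$. So $f$ is a
linear form on $H(X)$, and it factors through $u$ if and only if it
vanishes on $\Ker H(u)=\varinjlim\Ker H_n(u)$. It does vanish there,
because the induced form $\pi_nf$ on $H_n(X)$ vanishes on $\Ker H_n(u)$
for every $n$.
\end{proof}

\begin{proposition}\label{prop:adic}
The adic sheaf $A=S[-\infty]$ has the following properties.
\begin{enumerate}
\item $\lperpe{A}=\bigcap_n\lperpe{S[-n]}$.
\item $A$ is torsionfree, pure-injective and of slope $\infty$.
\item Every morphism from $A$ to a simple sheaf factors through $\pi_1$.
\item $\End(A)$ is local.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If the pushouts of an exact sequence $0\to A\to N\to Y\to0$ along
all $\pi_n$ split, then the sequence splits, by Lemma~\ref{lem:compact}
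with $f=1_A$. So the map
\begin{equation}\label{eq:ext}
\Ext^1(Y,A)\longrightarrow\prod\nolimits_n\Ext^1(Y,S[-n])
\end{equation}
is injective. Each of its components is surjective, since $\pi_n$ is an
epimorphism and $\Ext^2=0$.

(2) The morphisms in the coray annihilate the socles, so $A$ is
torsionfree. It is pure-injective by Lemma~\ref{lem:compact}, as all
$S[-n]$ are. It has slope $\infty$ by (1) and \eqref{eq:vanishing}.

(3) Let $T$ be simple and $Y=\tau^{-1}T$. The maps
$\Hom(S,T)\to\Hom(S[-n],T)$ are bijective, and by (Q2) so are the maps
$\Ext^1(Y,S[-n])\to\Ext^1(Y,S)$. Hence the first component
$\Ext^1(Y,A)\to\Ext^1(Y,S)$ of \eqref{eq:ext} is already injective. Its
dual $\Hom(S,T)\to\Hom(A,T)$ is therefore surjective.

(4) Put $A_0=A$ and $A_n=\Ker\pi_n$. For fixed $n$ the kernels of
$S[-n-m]\to S[-n]$, $m\geq1$, form a coray with inverse limit $A_n$. So
by (3) every morphism from $A_n$ to a simple sheaf, for instance to
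$A_n/A_{n+1}$, vanishes on $A_{n+1}$. By induction, an endomorphism $h$
of $A$ preserves all $A_n$. Thus $h=\varprojlim h_n$ with
$h_n\in\End(S[-n])$. If $h_1\neq0$, then all $h_n$ are epimorphisms and
hence invertible, and so is $h$. The non-units of $\End(A)$ therefore
form the kernel of the ring homomorphism $h\mapsto h_1$.
\end{proof}

\subsection*{Simple quotients}

\begin{lemma}\label{lem:adic-summand}
Let $M$ be torsionfree, pure-injective and of slope $\infty$. If
$q\colon M\to S$ is an epimorphism onto a simple sheaf, then
$A=S[-\infty]$ is a direct summand of $M$.
\end{lemma}

\begin{proof}
The injective envelope $Q$ of $A$ is torsionfree, so its coherent
subsheaves are vector bundles. Hence $\Ext^1(Q,M)=0$ by
Lemma~\ref{lem:local}. As $\Hom(Q,S)=0$, we get $\Ext^1(Q,\Ker q)=0$,
and then $\Ext^1(A,\Ker q)=0$ by heredity. Thus $\pi_1=qg$ for some
$g\colon A\to M$. On the other hand, Lemma~\ref{lem:basic}(2) gives
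$f\colon M\to A$ with $q=\pi_1f$. Now $\pi_1(1-fg)=0$, so $1-fg$ is not
invertible. Since $\End(A)$ is local, $fg$ is invertible.
\end{proof}

\subsection*{The classification}

\begin{theorem}\label{thm:pure-injective}
Up to isomorphism, the indecomposable pure-injective sheaves of slope
$\infty$ are exactly
\begin{enumerate}
\item the indecomposable sheaves of finite length;
\item the sheaf $\Kk$, the Pr\"ufer sheaves and the adic sheaves.
\end{enumerate}
Every pure-injective sheaf of slope $\infty$ is discrete. It is thus
determined by its indecomposable direct summands and their
multiplicities.
\end{theorem}

\begin{proof}
The listed sheaves are indecomposable, pure-injective and of slope
$\infty$, by Lemma~\ref{lem:basic}(1), \eqref{eq:vanishing}, (Q3) and
Proposition~\ref{prop:adic}. It remains to show that each pure-injective
$M\neq0$ of slope $\infty$ has one of them as a direct summand. This
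also forces $M'=0$ in Theorem~\ref{thm:decomposition}.

If $M$ has a simple subsheaf, apply Lemma~\ref{lem:height}. If $M$ is
torsionfree and has a simple quotient, apply
Lemma~\ref{lem:adic-summand}. Otherwise $M$ is a direct sum of copies of
$\Kk$, by (Q3).
\end{proof}

\section{Cotilting sheaves of slope infinity}\label{sec:cotilting}

Let $\sP$ be the set of isomorphism classes listed in
Theorem~\ref{thm:pure-injective}. A subset $\sN\subseteq\sP$ is
\emph{rigid} if $\Ext^1(E,E')=0$ for all $E,E'\in\sN$. By Zorn's lemma,
each rigid set lies in a maximal one.

\subsection*{Maximal rigid sets}

\begin{lemma}\label{lem:class}
For every $\sN\subseteq\sP$, the class $\lperpe{\sN}$ contains the
torsionfree sheaves and is closed under subsheaves, extensions, products
and directed unions.
\end{lemma}

\begin{proof}
Injective members of $\sN$ impose no condition. For the others, (Q2) and
Proposition~\ref{prop:adic}(1) give
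\begin{equation}\label{eq:hom}
\lperpe{S[n]}=\{\tau^{-1}S[n]\}^{\perp_0},\qquad
\lperpe{S[-\infty]}=\{\tau^{-1}S[-n]\mid n\geq1\}^{\perp_0}.
\end{equation}
So $\lperpe{\sN}=\Xx^{\perp_0}$ for a set $\Xx$ of finite length
sheaves, and every such class has the stated properties.
\end{proof}

\begin{proposition}\label{prop:rigid}
\leavevmode
\begin{enumerate}
\item If $\sN$ is a maximal rigid set, then $\prod_{E\in\sN}E$ is a
cotilting sheaf of slope $\infty$ with cotilting class $\lperpe{\sN}$.
This class determines $\sN$.
\item If $C$ is a cotilting sheaf of slope $\infty$, then $\ind C$ lies
in exactly one maximal rigid set $\sN$, and $\lperpe{C}=\lperpe{\sN}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $C$ be the product and $\Ff=\lperpe{\sN}=\lperpe{C}$. By
Lemma~\ref{lem:class}, the class $\Ff$ contains $\Cogen(C)$ and all
torsionfree sheaves. Hence $C$ has slope $\infty$, and $\Ff$ contains a
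generator by Lemma~\ref{lem:basic}(3). Since $\sN$ is maximal rigid,
\begin{equation}\label{eq:recover}
\sN=\sP\cap\Ff\cap\Ff^{\perp_1}.
\end{equation}
In particular $\Ff$ determines $\sN$, and $\Kk\in\sN$.

Let $Y\in\Ff$. We have to show that the common kernel of all morphisms
$Y\to C$ is zero. It lies in $tY$, because $Y/tY$ embeds in a direct sum
of copies of $\Kk$. So it suffices to find, for each simple
$S\subseteq Y$, a sheaf $E\in\sN$ and a morphism $Y\to E$ which is
non-zero on $S$.

Let $E=S[d]$, $1\leq d\leq\infty$, be the largest subsheaf of
$S[\infty]$ that belongs to $\Ff$; it exists by Lemma~\ref{lem:class}.
If $d=\infty$, then $E$ is injective. So $E\in\sN$ by
\eqref{eq:recover}, and the inclusion $S\to E$ extends to $Y$.

Let $d$ be finite. Then a copy of $S$ in any sheaf from $\Ff$ has height
at most $d$. By Lemma~\ref{lem:height}(1), every monomorphism from $E$
to a sheaf in $\Ff$ splits. As $\Ff$ is closed under extensions, we get
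$E\in\Ff^{\perp_1}$, that is, $E\in\sN$. By the same lemma, $S$ lies in
a direct summand $S[n]$ of $Y$ with $n\leq d$. The composite
$Y\to S[n]\subseteq E$ is non-zero on $S$.

(2) By Theorems~\ref{thm:CS} and~\ref{thm:pure-injective}, the sheaf $C$
is discrete and $\ind C$ is a rigid subset of $\sP$. Let $\sN$ be any
maximal rigid set containing it. Then (1), \eqref{eq:prod} and
\eqref{eq:perp} yield
\[
\Cogen(C)\subseteq\Cogen(\sN)=\lperpe{\sN}\subseteq\lperpe{(\ind C)}
=\lperpe{C}=\Cogen(C).
\]
So $\lperpe{\sN}=\lperpe{C}$, and $\sN$ is unique by (1).
\end{proof}

\subsection*{Arcs}
The sheaf $\Kk$ is injective and torsionfree, so it has no extensions
with members of $\sP$ in either direction. Every other member of $\sP$
has the form $S[n]$ with $n\geq1$ or $n=\pm\infty$; we say that it
\emph{belongs to} $x$ if $S\in\Uu_x$. By \eqref{eq:hom}, there are no
extensions between sheaves belonging to different points. Maximal rigid
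sets can therefore be determined one point at a time.

Fix $x\in\XX$ and put $p=p(x)$. We use the notation of \cite{BBM}. An
\emph{arc} is a pair $(a,b)$ with $a\in\ZZ\cup\{-\infty\}$ and
$b\in\ZZ\cup\{\infty\}$, not both infinite, such that $b-a\geq2$. For a
finite arc let $M(a,b)$ be the uniserial sheaf with composition factors
$\tau^{-i}S_x$, $a<i<b$, read from the socle upwards. For infinite arcs
put
\[
M(a,\infty)=(\tau^{-a-1}S_x)[\infty],\qquad
M(-\infty,b)=(\tau^{-b+1}S_x)[-\infty].
\]
In this way, arcs up to translation by $p\ZZ$ correspond to the members
of $\sP$ belonging to $x$. Two arcs \emph{cross} if they can be labelled
$(a,b)$ and $(c,d)$ with $a<c<b<d$.

\begin{lemma}\label{lem:crossing}
We have $\Ext^1(M(c,d),M(a,b))\neq0$ if and only if $a<c<b<d$ holds
after translating $(c,d)$ by a suitable multiple of $p$.
\end{lemma}

\begin{proof}
If $b=\infty$ or $c=-\infty$, then both conditions fail, since $M(a,b)$
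is injective or $M(c,d)$ is torsionfree. So let $b$ and $c$ be finite.
Suppose that $a$ is finite too. By \eqref{eq:hom}, the group is non-zero
if and only if a non-zero quotient of $M(a+1,b+1)$ embeds in $M(c,d)$.
These quotients are the $M(c',b+1)$ with $a<c'<b$. Such a sheaf embeds
in $M(c,d)$ precisely when, after translation, $c=c'$ and $b+1\leq d$.
The case $a=-\infty$ follows from this by
Proposition~\ref{prop:adic}(1).
\end{proof}

So the rigid sets of sheaves belonging to $x$ are the non-crossing sets
of arcs which are \emph{periodic}, that is, stable under translation by
$p\ZZ$.

Let $u,u'$ be integers with $u'-u\geq2$. A maximal non-crossing set of
arcs inside $[u,u']$ consists of $(u,u')$ and the diagonals of a
triangulation of the convex polygon with vertices $u,u+1,\dots,u'$. We
call such a set a \emph{triangulation} of $[u,u']$. A \emph{gap} of a
subset $U\subseteq\ZZ$ is an interval $[u,u']$ between consecutive
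elements of $U$ with $u'-u\geq2$.

\begin{lemma}\label{lem:arcs}
The maximal periodic non-crossing sets of arcs are obtained, each
exactly once, as follows. Choose a non-empty periodic set
$U\subseteq\ZZ$. Triangulate its gaps periodically. Then add either all
arcs $(u,\infty)$ with $u\in U$, or all arcs $(-\infty,u)$ with
$u\in U$.
\end{lemma}

\begin{proof}
An infinite arc with endpoint $u\in\ZZ$ crosses a finite arc $(a,b)$ if
and only if $a<u<b$. Infinite arcs of the same direction never cross,
and those of opposite directions cross after a translation.

It follows that each of the sets described is non-crossing, and it
clearly determines the choices made. To see that it is maximal, let
$\alpha$ be an arc crossing none of its members. If $\alpha$ is finite,
it has no point of $U$ in its interior. So it lies in a gap and belongs
to the triangulation of that gap. If $\alpha$ is infinite, it has the
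chosen direction, and its endpoint is not interior to a gap and hence
lies in $U$.

Conversely, let $\Gamma$ be a periodic non-crossing set. Its finite arcs
$(a,b)$ satisfy $b-a\leq p$, since otherwise $(a,b)$ crosses
$(a+p,b+p)$. Let $U$ be the periodic set of integers which are not
interior to any finite arc of $\Gamma$. If there are no finite arcs,
then $U=\ZZ$. Otherwise let $(a,b)$ be a longest one. An arc $(c,d)$
with $c<a<d$ crosses $(a,b)$ or is longer, so $a\in U$. In either case
$U\neq\emptyset$. The finite arcs of $\Gamma$ lie in gaps of $U$, and
the infinite ones have endpoints in $U$ and a common direction. Hence
$\Gamma$ is contained in one of the sets described.
\end{proof}

\begin{lemma}\label{lem:flip}
Let $\sN$ be a maximal rigid set and $E\in\sN\setminus\{\Kk\}$. Then
$\sN\setminus\{E\}$ is contained in a maximal rigid set different from
$\sN$.
\end{lemma}

\begin{proof}
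Let $E$ belong to $x$ and correspond to the arc $\alpha$. We change the
choices of Lemma~\ref{lem:arcs} at $x$, periodically, so that only
$\alpha$ and its translates are lost.
\begin{itemize}
\item If $\alpha$ is a diagonal of the polygon of a gap, replace it by
the other diagonal of the quadrilateral formed by the two adjacent
triangles.
\item If $\alpha=(u,u')$ for a gap $[u,u']$, add to $U$ the third vertex
of the triangle on $\alpha$, and keep all other triangles.
\item If $\alpha$ is infinite with endpoint $u$ and $U\neq u+p\ZZ$, let
$u'<u<u''$ be the neighbours of $u$ in $U$. They are not congruent to
$u$ modulo $p$. Remove $u$ from $U$, and triangulate the new gap
$[u',u'']$ by adding the triangle $u',u,u''$ to the old ones.
\item If $\alpha$ is infinite with endpoint $u$ and $U=u+p\ZZ$, reverse
the direction.\qedhere
\end{itemize}
\end{proof}

\subsection*{Branches}
Let $E\in\Uu_x$ be indecomposable of length less than $p(x)$. The
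\emph{wing} rooted in $E$ is the set of indecomposable subquotients of
$E$. A \emph{connected branch} is a multiplicity-free tilting object in
the additive closure of a wing, that is, the direct sum of a maximal
rigid subset of the wing. Two wings are \emph{non-adjacent} if for each
simple $S$ in one of them, none of $S$, $\tau S$, $\tau^{-1}S$ lies in
the other. A \emph{branch sheaf} is a direct sum $B$, possibly zero, of
connected branches in pairwise non-adjacent wings; see
\cite[Sec.~4]{AK}. It is coherent, since $p(x)=1$ for almost all $x$
\cite{Ku}. Let $\Ww_B$ be the union of the wings of $B$, and put
\[
\Rr_x=\{\,j\mid 0\leq j<p(x),\ \tau^{j+1}S_x\notin\Ww_B\,\}.
\]
These sets depend only on $B$. They are non-empty, since the wings are
non-adjacent and none of them contains all simple sheaves of its tube.

\begin{proposition}\label{prop:branches}
The maximal rigid sets are in bijection with the pairs $(B,V)$, where
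$B$ is a branch sheaf and $V\subseteq\XX$. The set $\sN(B,V)$
corresponding to $(B,V)$ consists of
\begin{enumerate}
\item[(a)] the indecomposable direct summands of $B$;
\item[(b)] the Pr\"ufer sheaves $(\tau^jS_x)[\infty]$ with $x\in V$ and
$j\in\Rr_x$;
\item[(c)] the adic sheaves $(\tau^{\ell}S_y)[-\infty]$ with
$y\in\XX\setminus V$ and $\tau^{\ell}S_y\notin\tau\Ww_B$;
\item[(d)] the sheaf $\Kk$.
\end{enumerate}
\end{proposition}

\begin{proof}
We translate Lemma~\ref{lem:arcs} at each point $x$. A gap $[u,u']$ has
$u'-u\leq p(x)$. The arcs inside it form the wing rooted in $M(u,u')$,
and its triangulations are the connected branches in this wing. Passing
to gaps identifies the non-empty periodic sets $U$ with the families of
pairwise non-adjacent wings in $\Uu_x$; here $u\in U$ if and only if
$\tau^{-u}S_x$ lies in none of the wings. So the finite arcs at all
points together amount to a branch sheaf $B$.

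Let $V$ be the set of points at which the arcs $(u,\infty)$ are chosen.
For $S=\tau^{-u}S_x$ we have $M(u,\infty)=(\tau^{-1}S)[\infty]$ and
$M(-\infty,u)=(\tau S)[-\infty]$. This gives (b) and (c).
\end{proof}

\subsection*{The classification}
Put $\sN^\circ(B,V)=\sN(B,V)\setminus\{\Kk\}$ if $V\neq\emptyset$, and
$\sN^\circ(B,\emptyset)=\sN(B,\emptyset)$.

\begin{lemma}\label{lem:summands}
A sheaf $C$ is cotilting with cotilting class $\lperpe{\sN(B,V)}$ if and
only if it is pure-injective of slope $\infty$ and
\[
\sN^\circ(B,V)\subseteq\ind C\subseteq\sN(B,V).
\]
\end{lemma}

\begin{proof}
Write $\sN=\sN(B,V)$. If $C$ satisfies the conditions, then
$\Prod(C)=\Prod(\sN)$ by \eqref{eq:prod} and Lemma~\ref{lem:basic}(4).
So Proposition~\ref{prop:rigid}(1) applies.

Conversely, let $C$ be cotilting with class $\lperpe{\sN}$. It is
pure-injective, and it has slope $\infty$ by Lemma~\ref{lem:class}. By
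Proposition~\ref{prop:rigid}, the set $\ind C$ lies in $\sN$ and in no
other maximal rigid set. Hence it contains $\sN\setminus\{\Kk\}$, by
Lemma~\ref{lem:flip}. Finally, let $V=\emptyset$. Since
$\Kk\in\Cogen(C)$, there is a non-zero morphism from $\Kk$ to some
$E\in\ind C$. By \eqref{eq:vanishing}, $E$ is neither of finite length
nor adic. So $E=\Kk$.
\end{proof}

\begin{theorem}\label{thm:cotilting}
Let $\XX$ be a weighted noncommutative regular projective curve.
\begin{enumerate}
\item For each branch sheaf $B$ and each $V\subseteq\XX$ there is a
large cotilting sheaf $C_{(B,V)}=C_+\oplus C_0$ of slope $\infty$ with
$C_+$ torsionfree and
\begin{equation}\label{eq:torsion}
C_0=B\oplus\bigoplus_{x\in V}\bigoplus_{j\in\Rr_x}(\tau^jS_x)[\infty].
\end{equation}
Any cotilting sheaf of slope $\infty$ with this torsion part is
equivalent to $C_{(B,V)}$.
\item Each cotilting sheaf $C$ of slope $\infty$ is equivalent to
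$C_{(B,V)}$ for exactly one pair $(B,V)$. Its torsion part is a direct
summand and agrees with \eqref{eq:torsion} up to multiplicities, and
$C/tC$ is $V$-divisible. A cotilting sheaf with a Pr\"ufer summand
always has slope $\infty$.
\item One can choose $C_{(B,V)}$ to be minimal, and it is then unique up
to isomorphism. In this case the indecomposable direct summands of $C_+$
are
\begin{itemize}
\item the adic sheaves $(\tau^{\ell}S_y)[-\infty]$ with
$y\in\XX\setminus V$ and $\tau^{\ell}S_y\notin\tau\Ww_B$, and
\item if $V=\emptyset$, also the sheaf $\Kk$;
\end{itemize}
and $C_+$ is the pure-injective envelope of their direct sum.
\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:rigid} and~\ref{prop:branches}, the cotilting
classes of cotilting sheaves of slope $\infty$ are the classes
$\lperpe{\sN(B,V)}$, and these are pairwise distinct.

Let $C$ be any cotilting sheaf with class $\lperpe{\sN(B,V)}$. Write
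$C=\PE(\bigoplus E_i)$ with $E_i$ indecomposable;
Lemma~\ref{lem:summands} tells us which $E_i$ occur. Among them is a
Pr\"ufer sheaf or $\Kk$, so no such $C$ is coherent. Let $C_0$ be the
direct sum of those $E_i$ which are of finite length or Pr\"ufer. It is
pure-injective, by Lemma~\ref{lem:basic}(1) and because $\ind B$ is
finite and direct sums of injective sheaves are injective. Hence
$C=C_+\oplus C_0$, where $C_+$ is the pure-injective envelope of the sum
of the remaining $E_i$. These are copies of $\Kk$ and adic sheaves
belonging to points outside $V$, so they are torsionfree and
$V$-divisible. By \eqref{eq:prod} and \eqref{eq:perp}, so is $C_+$. Thus
$tC=C_0$. This sheaf agrees with \eqref{eq:torsion} up to
multiplicities, and it determines $B$ and $V$.

Now put
\[
C_{(B,V)}=\PE\Bigl(\bigoplus\nolimits_{E\in\sN^\circ(B,V)}E\Bigr).
\]
It has slope $\infty$ by \eqref{eq:prod} and \eqref{eq:perp}. By
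Lemma~\ref{lem:summands} it is cotilting with class $\lperpe{\sN(B,V)}$
and is a direct summand of each $C$ as above. So it is minimal, and its
two parts are as stated in (1) and (3). Any other minimal representative
is a direct summand of $C_{(B,V)}$ in which all members of
$\sN^\circ(B,V)$ occur. By Theorem~\ref{thm:decomposition} it is
isomorphic to $C_{(B,V)}$.

Finally, let $C$ be an arbitrary cotilting sheaf with a Pr\"ufer
summand. By Lemma~\ref{lem:basic}(4), the class $\Cogen(C)=\lperpe{C}$
contains $\Kk$ and hence all vector bundles. So $C$ has slope $\infty$.
\end{proof}

\begin{remark}
In \cite[Thm.~6.11(2)]{KL} (arXiv version), $V$-divisibility is stated
for $C$. It has to be read as a property of the torsionfree part, as in
\cite[Lem.~6.8]{KL} and above, because a non-zero branch sheaf supported
in $V$ is not $V$-divisible.
\end{remark}

\end{document}
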